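\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathsf F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ss}{\mathrm{SS}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Eisenstein perverse sheaves and the global nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
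\subjclass{Primary 14D24, Secondary 14H60, 17B37}

\begin{document}

\begin{abstract}
We study the simple constituents of Laumon's Eisenstein complexes on the
stack of coherent sheaves on a complex curve of any genus.
We match the spherical ones with the irreducible components of the global
nilpotent cone, and prove unconditionally the conjecture that the
characteristic cycle map is bijective (Theorem~\ref{main}).
We also classify the constituents attached to arbitrary rank one local
systems (Theorem~\ref{twisted}). Both results rest on a unique
factorization of all simple perverse sheaves on this stack
(Theorem~\ref{strings}).
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g$ over $\C$, and
let $\Coh$ be the stack of coherent sheaves on $X$. Laumon \cite{La2}
constructed geometric Eisenstein series for $\mathrm{GL}_n$ by inducing
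rank one local systems along stacks of flags of subsheaves. We call their
simple constituents \emph{Eisenstein sheaves}, and \emph{spherical} ones
when the local systems are trivial. Schiffmann \cite{Sc1,Sc2} proposed the
spherical Eisenstein sheaves as the canonical basis of the spherical Hall
algebra of $X$, in analogy with Lusztig's construction for quivers
\cite{Lu}.

The canonical basis of a quiver is indexed by the irreducible components of
a nilpotent Lagrangian variety. For a curve, the corresponding object is the
global nilpotent cone $\Lambda\subset T^*\Coh$ of \cite{La1}, whose
components are indexed by Jordan types \cite{Bo2}. It is conjectured (see
Hennecart \cite[\S1.3]{He2}) that the characteristic cycle map $\CC$ is a
bijection from the completed Grothendieck group of spherical Eisenstein
sheaves to the top Borel--Moore homology of $\Lambda$.

For $g\leq 1$ this is known, and the Eisenstein sheaves can be listed by
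means of the classification of vector bundles \cite{Sc1,Sc2,He1}. For
$g\geq2$ the closest work is the recent paper of Yuan \cite{Yu}. Using
results from the geometric Langlands program, it shows that over a finite
field the trace functions of the spherical Eisenstein sheaves form a
topological basis of the spherical Hall algebra. It also obtains the
bijectivity of $\CC$, but conditionally on a further conjecture
(\cite[Theorem B and Conjecture 4.20]{Yu}).

Our first result (Theorem~\ref{main}) is an unconditional proof of the
conjecture on $\CC$, over $\Z$ and in every genus. More precisely, we attach
a simple perverse sheaf $P_\tau$ to each Jordan type $\tau$, show that these
are all the spherical Eisenstein sheaves, and show that their characteristic
cycles are unitriangular. Our second result (Theorem~\ref{twisted}) goes
beyond the spherical case: the Eisenstein sheaves built from $m$ distinct
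rank one local systems are indexed by $m$-tuples of Jordan types. Both are
deduced from Theorem~\ref{strings}, which concerns arbitrary simple perverse
sheaves on $\Coh$. It puts them in bijection with the pairs $(\tau,K)$,
where $\tau$ is a Jordan type and $K$ is a simple perverse sheaf from which
no constant sheaf can be split off on the left.

The method has a parallel in the work of Li and Lin \cite{LL} on quivers with
loops. Building on a construction of Kang and Schiffmann, they factor
Lusztig's flag maps through intermediate varieties. There the loops
contribute only a vector bundle, which can be removed. They then connect
fine and coarse flags by a bridge, and argue by descending induction on the
size of the first step. For a curve, extension groups take the place of the
loops. We connect two subsheaves $S,S'\subset E$ through the intermediate
flags $S\subset S+S'\subset E$ and $S'\subset S+S'\subset E$. Once the
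extension data are removed, only tautological cohomology classes remain. It
follows that morphisms between induced complexes are themselves induced, up
to terms with a larger first step (Proposition~\ref{factor}). This replaces
the passage to a sink in \cite{Lu,LL,Bo1}, which is not available for
curves.

Several ingredients are borrowed. Lemma~\ref{mackey} is a form of
Green's formula \cite{Gr}. The order on Jordan types, and the triangularity
in Lemma~\ref{ss}, parallel the work of Sala and Schiffmann \cite{SS}.
Proposition~\ref{exchange} combines the Fourier argument behind the
functional equation of Eisenstein series \cite{La2,BG} with the filtration
by rank used for the theta correspondence \cite{Mi}. The truncation by large
slope gaps in Section~\ref{cycles} is in the spirit of \cite{DG}. We use
neither \cite{Yu} nor the geometric Langlands correspondence.

Section 2 treats Higgs sheaves, and Section 3 constructs the bridge.
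Section 4 introduces the Eisenstein sheaves. Section 5 establishes the two
properties of induction on which everything depends. Section 6 contains the
classification, and Section 7 the proof of the conjecture.

\section{Coherent sheaves and Higgs sheaves}

\subsection{Classes}
\label{classes}
We order $\Z^2$ lexicographically and write $[E]=(\rk E,\deg E)$. The
classes of coherent sheaves are exactly the $\alpha\geq0$. Let $\omega$ be
the canonical bundle, and write $E\omega=E\otimes\omega$. For
$\alpha=(r,d)$ put
\[
\alpha(\pm\omega)=(r,\,d\pm(2g-2)r).
\]
These operations are additive and preserve the order. By Serre duality, the
Euler form satisfies
$\langle\alpha,\beta(\omega)\rangle=-\langle\beta,\alpha\rangle$.

The stack $\Coh_\alpha$ of sheaves of class $\alpha$ is smooth and
irreducible of dimension $-\langle\alpha,\alpha\rangle$, and $\Coh_0$ is a
point. We call a stack \emph{bounded} if it is of finite type. A bounded
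open substack of $\Coh_\alpha$ is the quotient of a smooth quasi-projective
variety by a general linear group. The subsheaves of its members have
degrees bounded above.

Let $\mu_{\min}(E)$ be the least slope of a nonzero quotient of $E$, and
$\mu_{\max}(E)$ the largest slope of a nonzero subsheaf. Torsion sheaves
have slope $+\infty$, and we put $\mu_{\min}(0)=+\infty$,
$\mu_{\max}(0)=-\infty$. The condition $\mu_{\min}>n$ passes to quotients.
It defines bounded open substacks $\Coh_\alpha^{>n}$, which exhaust
$\Coh_\alpha$.

\subsection{Stacks of extensions}
\label{ext}
By an \emph{affine bundle} we mean a torsor under a vector bundle stack. As
$\Ext^2$ vanishes on $X$, we have the following standard fact.
\begin{enumerate}
\item[(E)] Let $S$ and $B'\subset B$ be flat families of sheaves with $B/B'$
flat, and fix an extension of $B'$ by $S$. Its prolongations to an extension
of $B$ by $S$ form an affine bundle of relative dimension
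$-\langle B/B',S\rangle$ over the base.
\end{enumerate}

Let $Y_{\beta,\gamma}$ classify inclusions $S\subset E$ with $[S]=\beta$ and
$[E/S]=\gamma$. We have the diagram
\[
\begin{CD}
\Coh_\beta\times\Coh_\gamma @<\kappa<< Y_{\beta,\gamma} @>p>>
\Coh_{\beta+\gamma}.
\end{CD}
\]
Here $p$ is projective and $\kappa$ is an affine bundle. The second
component $q:Y_{\beta,\gamma}\to\Coh_\gamma$ of $\kappa$ is smooth, with
irreducible fibres of dimension $-\langle\beta+\gamma,\beta\rangle$.

\subsection{Jordan types}
The stack $T^*\Coh_\alpha$ classifies the Higgs sheaves
$(E,\theta:E\to E\omega)$ of class $\alpha$. The nilpotent ones form the
cone $\Lambda_\alpha$. A \emph{Jordan type} is a possibly empty sequence
\[
\tau=(\beta_1,\dots,\beta_s),\qquad \beta_i>0,\qquad
\beta_{i+1}\leq\beta_i(\omega).
\]
Let $\cJ$ be the set of Jordan types. We put $\beta_i=0$ for $i>s$, and
\[
\tau_{\leq k}=\beta_1+\dots+\beta_k,\qquad |\tau|=\tau_{\leq s},\qquad
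\bar\tau=(\beta_2,\dots,\beta_s).
\]
If $|\tau|=|\sigma|$, then $\tau\trianglelefteq\sigma$ means that
$\tau_{\leq k}\leq\sigma_{\leq k}$ for all $k$.

Let $\Lambda(\tau)$ classify Higgs sheaves with a flag
$0=E_0\subset\dots\subset E_s=E$ such that $[E_k]=\tau_{\leq k}$,
$\theta(E_k)\subset E_{k-1}\omega$, and the maps
$E_{k+1}/E_k\to(E_k/E_{k-1})\omega$ are injective. Then
$E_k=\ker\theta^k$. So the $\Lambda(\tau)$ with $|\tau|=\alpha$ form a
locally finite partition of $\Lambda_\alpha$ into locally closed pieces.
Part (1) of the next lemma is known \cite{MS,Bo2}; we recall a proof that
also gives (2) and (3).

\begin{lem}
\label{cone}
\begin{enumerate}
\item $\Lambda(\tau)$ is smooth and irreducible of dimension
$\dim\Coh_{|\tau|}$. Hence the $\overline{\Lambda(\tau)}$ with
$|\tau|=\alpha$ are the irreducible components of $\Lambda_\alpha$.
\item The map $\Lambda(\tau)\to\Lambda(\bar\tau)$ given by
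$E\mapsto E/\ker\theta$ is surjective.
\item On a dense open subset of $\Lambda(\tau)$, all fibres of the sheaf
$\coker\theta$ have dimension at most $1+\rk\coker\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $s$. Put $\alpha=|\tau|$ and $\gamma=|\bar\tau|$. A
point of $\Lambda(\tau)$ above $(\bar E,\bar\theta)$ is an extension $E$ of
$\bar E$ by a sheaf $S$ of class $\beta_1$, with an injection
$\bar E\to E\omega$ lifting $\bar\theta$. It is obtained in three steps.
First choose a sheaf $A$ of class $\beta_1(\omega)-\beta_2$. Then choose an
extension $S\omega$ of $A$ by $\ker\bar\theta$. Finally push out $\bar E$ to
an extension of $\im\bar\theta$ by $S\omega$, and prolong it to an extension
$E\omega$ of $\bar E\omega$. By (E), the map in (2) is smooth and surjective
with irreducible fibres. Their dimension is
\[
-\langle [A]+[\coker\bar\theta],\beta_1(\omega)\rangle
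=-\langle\alpha(\omega)-\gamma,\beta_1(\omega)\rangle
=\langle\gamma,\gamma\rangle-\langle\alpha,\alpha\rangle .
\]
This gives (1) and (2).

The condition in (3) is open, and there is an exact sequence
$0\to A\to\coker\theta\to\coker\bar\theta\to0$. If $\bar\theta$ satisfies
the condition, so does $\theta$ when $A$ is a vector bundle, or the
structure sheaf of a reduced divisor avoiding the torsion of
$\coker\bar\theta$.
\end{proof}

\subsection{Deep subsheaves}
We call $E'\subset E$ \emph{deep} if $E''=E/E'$ is torsion free and
\[
\mu_{\min}(E')>\mu_{\max}(E'')+2g+1 .
\]
Then $\Hom(E',E''\omega)=0$. So every Higgs field on $E$ preserves $E'$, and
$E\cong E'\oplus E''$ by Serre duality. Likewise $\Ext^1(E'',E'\omega)$ and
all $\Ext^1(E'',E'\omega(-x))$, $x\in X$, vanish. In particular
$\mathcal Hom(E'',E'\omega)$ is generated by global sections.

\begin{lem}
\label{dichotomy}
Suppose that the points having a deep subsheaf of class $\nu$ are dense in
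$\Lambda(\tau)$. Then so are the points having a deep subsheaf $E'$ of class
$\nu$ such that $\ker\theta\subset E'$ or $E'\omega\subset\im\theta$.
\end{lem}

\begin{proof}
Let $O\subset\Lambda(\tau)$ be nonempty and open. After shrinking, it is
open in $\Lambda_{|\tau|}$. It contains a point
\[
E=E'\oplus E'',\qquad
\theta=\begin{pmatrix}\theta'&\phi\\0&\theta''\end{pmatrix},
\]
with $E'$ deep of class $\nu$. Fix $(E'',\theta'')$ and vary
$(E',\theta',\phi)$, keeping $E'$ deep. These triples form a vector bundle
over an open substack of $\Lambda_\nu$, and those which give a point of $O$
form a nonempty open subset. So we may assume that $\theta'$ satisfies the
condition of Lemma~\ref{cone}(3), and that $\phi$ is general in
$\Hom(E'',E'\omega)$.

The snake lemma gives an exact sequence
\[
0\to\ker\theta'\to\ker\theta\to\ker\theta''
\xrightarrow{\ \delta\ }\coker\theta'\to\coker\theta,
\]
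where $\delta$ is induced by $\phi$. It suffices to show that $\delta$ is
injective or surjective. Let $a$ and $b$ be the ranks of its source and
target. The sheaf $\ker\theta''$ is a subbundle of $E''$. By global
generation, for each $x\in X$ the fibre $\delta_x$ runs through all linear
maps as $\phi$ varies.

If $a\leq b$, a general $\delta$ is injective at the generic point, hence
injective. Let $a>b$. The non-surjective $\delta_x$ have codimension at
least $2$ when $\coker\theta'$ is locally free at $x$. At the finitely many
other points the target has dimension $b+1\leq a$, so they have codimension
at least $1$. Hence a general $\delta$ is surjective.
\end{proof}

\section{Stacks associated to pairs of subsheaves}
\label{pairs}

\subsection{A stratification}
Fix $\alpha=\beta+\gamma$ and a bounded open $V\subset\Coh_\gamma$. Put
$Y=Y_{\beta,\gamma}$. Let $Z\subset Y\times_{\Coh_\alpha}Y$ be the open
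substack of the triples $(E,S,S')$ with $E/S,\,E/S'\in V$. Let
$z_1,z_2:Z\to Y$ be the projections.

The class of $E/(S+S')$ is upper semicontinuous. So the conditions
$[S+S']\leq\eta$ and $[S+S']<\eta$ define closed subsets $Z_{\leq\eta}$ and
$Z_{<\eta}$. The subset $Z_{\leq\beta}$ is the diagonal. The degree of
$S+S'$ is bounded above on $Z$, because $(S+S')/S$ is a subsheaf of
$E/S\in V$.

\subsection{The bridge}
Let $\beta<\eta\leq\alpha$. Put $Y'=Y_{\eta,\alpha-\eta}$, with its maps
$p'$ and $q'$. Let $T_1$ classify the surjections $Q\to R$ with $Q\in V$ and
$[R]=\alpha-\eta$. Let $W$ classify the flags $S\subset G\subset E$ with
$[S]=\beta$, $[G]=\eta$ and $E/S\in V$. Consider
\[
\begin{CD}
Y @<a<< W @>b>> Y'\\
@VqVV @VwVV @VVq'V\\
\Coh_\gamma @<e<< T_1 @>s>> \Coh_{\alpha-\eta}.
\end{CD}
\]
All these stacks are smooth, and $T_1$ is bounded. The left square is
cartesian, and the maps $q$, $w$, $q'$, $s$ are smooth. We set
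\[
T=T_1\times_{\Coh_{\alpha-\eta}}T_1,\qquad \widetilde Z=W\times_{Y'}W,
\]
with projections $t_1,t_2$ and $\pr_1,\pr_2$ respectively. Let
$Z_\eta\subset\widetilde Z$ be the open substack where $S+S'=G$. It is empty
unless $2\beta\geq\eta$.

\begin{lem}
\label{bridge}
\begin{enumerate}
\item Forgetting $G$ is a proper map $\rho:\widetilde Z\to Z_{\leq\eta}$. Up
to nilpotents, $Z_\eta$ is the preimage of $Z_{\leq\eta}\setminus Z_{<\eta}$
and maps isomorphically onto it.
\item The map $m:Z_\eta\to T\times\Coh_{2\beta-\eta}$ with second component
$S\cap S'$ is an affine bundle.
\item The fibre product $W\times_{Y'}W$ is transversal along $Z_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The stack $\widetilde Z$ is a relative Quot scheme of $E/(S+S')$ over $Z$,
which gives (1). On $Z_\eta$ we have $E/(S\cap S')=Q\times_RQ'$, where
$Q=E/S$, $Q'=E/S'$ and $R=E/G$. Conversely, any extension of $Q\times_RQ'$
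by a sheaf of class $2\beta-\eta$ defines a point of $Z_\eta$. So (2)
follows from (E). In particular $Z_\eta$ is smooth. The dimensions of $Y'$,
$W$ and $Z_\eta$ over $\Coh_{\alpha-\eta}$ are
\[
-\langle\alpha,\eta\rangle,\qquad
-\langle\alpha,\beta\rangle-\langle\gamma,\eta-\beta\rangle,\qquad
-\langle\alpha,2\beta-\eta\rangle-2\langle\gamma,\eta-\beta\rangle .
\]
Thus $\dim Z_\eta=2\dim W-\dim Y'$, and (3) follows.
\end{proof}

\section{Perverse sheaves on stacks of coherent sheaves}

\subsection{Notations}
Sheaves have complex coefficients and are taken in the classical topology.
On bounded quotient stacks we use \cite{BL}. Let $\cD(\mathcal Y)$ consist
of the complexes with algebraically constructible cohomology which are
bounded above on each bounded open substack. If $f$ is an affine bundle,
then $f^*$ is fully faithful and $f_!f^*$ is a shift of the identity.

A \emph{simple sheaf} is a simple perverse sheaf, taken up to isomorphism.
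It is determined by any nonzero restriction to an open substack. We write
$P\prec K$, and call $P$ a \emph{constituent} of $K$, if $P$ is simple and
$P|_U$ is a subquotient of some ${}^pH^n(K|_U)$. Here $U$ is any bounded
open with $P|_U\neq0$; the choice does not matter.

We use the following two published results.
\begin{enumerate}
\item[(D)] If $f$ is projective and $K$ is a semisimple perverse sheaf, then
$f_!K$ is a direct sum of shifts of simple sheaves, and the Lefschetz maps
${}^pH^{-n}f_!K\to{}^pH^nf_!K$ are isomorphisms. See \cite{BBD} for $K$ of
geometric origin and \cite{Mo} in general.
\item[(H)] The ring $H^*(\Coh_\alpha)$ is generated by the K\"unneth
components of the Chern character of the universal sheaf. This follows from
Heinloth's computation \cite{Hei}. In positive rank the ring is free on such
classes. For $\alpha=(0,d)$ it is the graded symmetric power
$S^d(H^*(X)[z])$, which is generated by the power sums, and these are
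spanned by such classes.
\end{enumerate}
Statement (D) extends to representable projective maps of bounded quotient
stacks by general linear groups. Indeed, semisimplicity of perverse sheaves
and the Lefschetz isomorphisms can be checked on an atlas, and Deligne's
criterion then gives the splitting.

\subsection{Induction and restriction}
With the notation of Section~\ref{ext}, put
\[
K\circ K'=p_!\kappa^*(K\boxtimes K')[\dim\kappa],\qquad
\Res_{\beta,\gamma}=\kappa_!p^* .
\]
The product $\circ$ is associative, and its left factor refers to the
subsheaf. Over a bounded open of the target, each of these functors involves
only a bounded open of the source, and raises perverse degrees by a bounded
amount. Together with (D), this gives two rules, which we use without
mention.
\begin{enumerate}
\item A constituent of $K\circ K'$ is a constituent of $A\circ A'$ for some
$A\prec K$ and $A'\prec K'$. A constituent of $\Res K$ is a constituent of
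$\Res A$ for some $A\prec K$.
\item The converses hold if $K$ and $K'$ are products of simple sheaves,
since their constituents are then shifted direct summands on every bounded
open.
\end{enumerate}

Let $L_\beta=\C[\dim\Coh_\beta]$ be the constant simple sheaf on
$\Coh_\beta$. The sheaf $L_0$ is the unit. We set
\[
\F_\beta K=L_\beta\circ K=p_!q^*K[\dim q],\qquad
L_\tau=L_{\beta_1}\circ\dots\circ L_{\beta_s}\quad(\tau\in\cJ).
\]

\subsection{Eisenstein sheaves}
A rank one local system $\chi$ on $X$ determines a multiplicative local
system on $\mathrm{Pic}(X)$, whose pullback along $x\mapsto\mathcal O(x)$ is
$\chi$. Let $\mathsf T_\chi$ be the tensor product with its pullback along
$\det:\Coh\to\mathrm{Pic}(X)$. This autoequivalence commutes with $\circ$
and $\Res$. Put $L^\chi_\beta=\mathsf T_\chi L_\beta$ and
$\F^\chi_\beta=L^\chi_\beta\circ-$.

For a set $\Sigma$ of rank one local systems, let $\cP^\Sigma$ be the set of
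constituents of all \emph{words}
\[
L^{\chi_1}_{\gamma_1}\circ\dots\circ L^{\chi_k}_{\gamma_k},\qquad
\chi_i\in\Sigma,\quad\gamma_i>0,\quad k\geq0 .
\]
It is stable under the automorphism $E\mapsto E\omega$ of $\Coh$. Note that
$\cP^\emptyset=\{L_0\}$. The spherical Eisenstein sheaves are the elements
of $\cP^{\{1\}}$.

One often allows only letters of rank at most one. This gives the same set.
Indeed, if $\rk\alpha\geq2$ and $\beta=(1,-n)$ with $n\gg0$, then $p$ is
surjective over a given bounded open, so that
$L_\alpha\prec L_\beta\circ L_{\alpha-\beta}$.

\begin{lem}
\label{truncation}
The extension by zero of $L^\chi_\alpha|_{\Coh_\alpha^{>n}}$ has all its
constituents in $\cP^{\{\chi\}}$.
\end{lem}

\begin{proof}
We may take $\chi=1$. Let $L^{ss}_\gamma$ be the extension by zero of
$L_\gamma$ from the semistable locus. The Harder--Narasimhan stratification
filters our complex by shifts of products
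$L^{ss}_{\gamma_1}\circ\dots\circ L^{ss}_{\gamma_k}$. We treat all such
products, over a fixed bounded open $U\subset\Coh_\alpha$.

Consider the signed area under the polygon with successive sides
$\gamma_1,\dots,\gamma_k$. It lies in $\frac12\Z$, and it is bounded above
for the products that are nonzero on $U$. Over $U$, the word
$L_{\gamma_1}\circ\dots\circ L_{\gamma_k}$ is finitely filtered by our
product and by shifts of products in which the $\gamma_i$ are replaced by
Harder--Narasimhan types, not all trivial. These have larger area. We
conclude by descending induction on the area.
\end{proof}

\begin{lem}
\label{mackey}
Over a bounded open, $\Res_{\alpha',\alpha''}\F^\chi_\beta N$ has a finite
filtration whose pieces are shifts of
\[
(\F^\chi_{\beta'}\boxtimes\F^\chi_{\beta''})
\Res_{\alpha'-\beta',\,\alpha''-\beta''}N,
\]
with one piece for each decomposition $\beta=\beta'+\beta''$ that
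contributes. Consequently, if $P\in\cP^\Sigma$, every constituent of
$\Res P$ has the form $A\boxtimes B$ with $A,B\in\cP^\Sigma$.
\end{lem}

\begin{proof}
We may take $\chi=1$. The complex is a direct image from the stack of
triples $(E,E',S)$, where $E',S\subset E$ have classes $\alpha',\beta$. Put
$E''=E/E'$, $S'=S\cap E'$ and $S''=S/S'\subset E''$. Stratify by
$\beta''=[S'']$. A stratum maps to the stack classifying $S'\subset E'$,
$S''\subset E''$ and an extension $Q$ of $Q''=E''/S''$ by $Q'=E'/S'$, by
taking $Q=E/S$. A point of the fibre is an extension of $E''\times_{Q''}Q$
by $S'$ which prolongs the extension $E'$ of $Q'$. By (E) this map is an
affine bundle, and base change gives the stated piece.

By iteration, the restriction of a word is filtered by shifted external
products of words. This gives the last assertion.
\end{proof}

\subsection{Singular supports}
The singular support $\Ss$ and the characteristic cycle $\CC$ are defined on
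smooth charts. Signs are chosen so that perverse sheaves have effective
cycles. The singular support of a locally bounded complex is the union of
those of its constituents.

\begin{lem}
\label{ss}
\begin{enumerate}
\item Let $K$ be simple and $(E,\theta)\in\Ss(\F_\beta K)$. Then there is
$S\subset\ker\theta$ of class $\beta$ such that $E/S$, with the induced
Higgs field, lies in $\Ss(K)$.
\item If $P\prec\F_{\gamma_1}\cdots\F_{\gamma_k}N$, then
$[\ker\theta^k]\geq\gamma_1+\dots+\gamma_k$ for all $(E,\theta)\in\Ss(P)$.
\item For $\tau\in\cJ$, the coefficient of $\overline{\Lambda(\tau)}$ in
$\CC(L_\tau)$ is $\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply the estimates for proper direct images and smooth inverse images
\cite[5.4.4, 5.4.5]{KS}. They give a point $S\subset E$ at which
$dp^*\theta=dq^*\bar\theta$ for some $\bar\theta\in\Ss(K)$. The relative
tangent space of $q$ is $\Ext^1(E,S)=\Hom(S,E\omega)^*$. Hence $\theta|_S=0$,
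and $\bar\theta$ is the induced field. This is (1), and (2) follows by
iteration.

Up to shift, $L_\tau=\pi_!\C$, where $\pi$ is the projective map from the
smooth stack of flags of type $\tau$. By \cite[9.4.2]{KS}, its cycle is
obtained, up to sign, by pulling back the zero section along $d\pi^*$ and
pushing forward to $T^*\Coh$. By Serre duality, the zero locus of $d\pi^*$
classifies the pairs $(E_\bullet,\theta)$ with
$\theta(E_k)\subset E_{k-1}\omega$. Restrict to the open subset of $T^*\Coh$
where $[\ker\theta^k]\leq\tau_{\leq k}$ for all $k\leq s$. There the zero
locus is $\Lambda(\tau)$, which is smooth of the expected dimension by
Lemma~\ref{cone}(1). So the intersection is transversal. Since
$\Lambda(\tau)$ injects into $T^*\Coh$, we obtain (3).
\end{proof}

\section{Two properties of the induction functors}

\subsection{Morphisms between induced complexes}

\begin{prop}
\label{factor}
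Let $\alpha=\beta+\gamma$, let $K,K'$ be shifts of simple sheaves on
$\Coh_\gamma$, and let $U\subset\Coh_\alpha$ be a bounded open. There is a
bounded open $U^+\supset U$ such that every morphism
$u:\F_\beta K\to\F_\beta K'$ defined on $U^+$ satisfies
\[
u|_U=p_!(v)+u_1+\dots+u_l .
\]
Here $v:q^*K\to q^*K'$ is a morphism on $p^{-1}(U)$, and each $u_i$ factors
through some $(\F_\eta N)|_U$ with $\eta>\beta$.
\end{prop}

\begin{proof}
Choose a bounded open $V\supset q(p^{-1}U)$, and use the notation of
Section~\ref{pairs}. Shifts are omitted from the formulas.

\emph{Step 1: correspondences.} For $f:\mathcal Z\to Z$, put
\[
H(\mathcal Z)=\Hom(f^*z_1^*q^*K,\ f^!z_2^!q^*K').
\]
Let $H(\mathcal Z,U')$ be the same group for the part of $\mathcal Z$ above
an open $U'\subset\Coh_\alpha$. These groups restrict to open substacks and
push forward along proper maps. For $\mathcal Z'$ closed in $\mathcal Z$,
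the sequence
\begin{equation}
\label{exact}
H(\mathcal Z',U')\to H(\mathcal Z,U')\to
H(\mathcal Z\setminus\mathcal Z',U')
\end{equation}
is exact. A morphism $u$ on $U'$ gives a class in $H(Z,U')$, by adjunction
and base change. Above $U$, the stack $Z$ is the whole fibre product. So
$H(Z,U)=\Hom(\F_\beta K|_U,\F_\beta K'|_U)$. Let $J$ be the subspace of the
morphisms having the asserted form.

\emph{Step 2: classes that cross the bridge.} Fix $\eta>\beta$ with
$Z_\eta\neq\emptyset$. Let $c_1,c_2\in H^*(W)$, and let
$x:t_1^*e^*K\to t_2^*e^!K'$ be a morphism of some degree on $T$. The maps
$s$ and $t_2$ are smooth, and $t_{2!}t_1^*=s^*s_!$. So adjunction gives
\[
x=t_2^*(x_2)\,t_1^*(x_1),\qquad x_1:e^*K\to s^*N,\qquad x_2:s^*N\to e^!K',
\]
with $N=s_!e^*K$. As $e^!K'$ is bounded, we may truncate $N$ and assume it
bounded. Put $M=q'^*N$. Since $q'$ and $q'b=sw$ are smooth, we have
$w^*s^*N=b^*M\cong b^!M$. On $\widetilde Z$ we form the composite
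\begin{equation}
\label{xi}
\xi:\ \pr_1^*w^*e^*K\xrightarrow{\,c_1x_1\,}\pr_1^*b^!M
\longrightarrow\pr_2^!b^*M\xrightarrow{\,c_2x_2\,}\pr_2^!w^*e^!K',
\end{equation}
where the middle arrow is the base change morphism. We have
$w^*e^*K=a^*q^*K$ and $w^*e^!K'=a^!q^*K'$. Hence $\xi\in H(\widetilde Z)$
when the degrees of $x,c_1,c_2$ have the appropriate sum. Call a finite sum
of classes $\rho_*\xi\in H(Z_{\leq\eta})$ \emph{special}.

Above $U$ the maps $a$ and $b$ are proper. The morphism defined by
$\rho_*\xi$ is therefore the following composite of units, counits,
$c_1x_1$ and $c_2x_2$:
\begin{align*}
p_!q^*K&\to p'_!b_!w^*e^*K\to p'_!b_!b^!M\to p'_!M\\
&\to p'_!b_!b^*M\to p'_!b_!w^*e^!K'\to p_!q^*K' .
\end{align*}
Since $p'_!M$ is a shift of $\F_\eta N$, special classes map into $J$.

We next restrict $\xi$ to $Z_\eta$. For a map $f$ of smooth stacks, the
natural morphism $f^*A\otimes f^!\C\to f^!A$ is invertible if $A$ is a
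pullback along a map $h$ with $h$ and $hf$ smooth. On $Z_\eta$ the map
$w\,\pr_2$ is smooth, by Lemma~\ref{bridge}(2). So there every $!$-pullback
along $b$ or $\pr_2$ in (\ref{xi}) becomes a shifted $*$-pullback. The
middle arrow becomes the identity tensored with
$\pr_1^*b^!\C\to\pr_2^!\C$, which is the orientation isomorphism by
Lemma~\ref{bridge}(3). Thus
\begin{equation}
\label{leading}
\xi|_{Z_\eta}=\pm\,\pr_1^*c_1\cdot\pr_2^*c_2\cdot x .
\end{equation}

\emph{Step 3: there are enough special classes.} We claim that for each
bounded open $U'$ there is a bounded open $U''\supset U'$ with this
property: every $y\in H(Z_\eta,U'')$ agrees above $U'$ with the restriction
of a special class.

Let $B\subset\Coh_{2\beta-\eta}$ be a bounded open. By
Lemma~\ref{bridge}(2) we may remove the affine bundle $m$, and the K\"unneth
formula gives
\begin{equation}
\label{kunneth}
H\bigl(m^{-1}(T\times B)\bigr)=\bigoplus_{0\leq j\leq j_0}
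H^j(B)\otimes\Hom^{n-j}(t_1^*e^*K,\ t_2^*e^!K').
\end{equation}
The integers $n$ and $j_0$ do not depend on $B$; the bound $j_0$ exists
because the two complexes on $T$ are bounded. Take $B$ so large that
$m^{-1}(T\times B)$ contains the part of $Z_\eta$ above $U'$.

The spaces $H^j(B)$ are finite dimensional, and their inverse limit is
$H^j(\Coh_{2\beta-\eta})$. So there is a bounded open $B^+\supset B$ such
that $H^j(B^+)$ and $H^j(\Coh_{2\beta-\eta})$ have the same image in
$H^j(B)$ for all $j\leq j_0$. Let $U''\supset U'$ contain the image of
$m^{-1}(T\times B^+)$. Apply (\ref{kunneth}) to $B^+$ and use (H). We find
that above $U'$ the class $y$ is a sum of terms $c\cdot x$, where $c$ is a
polynomial in the K\"unneth components of
\[
\mathrm{ch}(S\cap S')=\mathrm{ch}(S)+\mathrm{ch}(S')-\mathrm{ch}(G).
\]
Each term on the right is a pullback along $\pr_1$ or $\pr_2$. The claim now
follows from (\ref{leading}).

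\emph{Step 4: induction on the strata.} Call a closed subset $Z'\subset Z$
\emph{good} if $H(Z',U')$ maps into $J$ for some bounded open $U'\supset U$.
We must show that $Z$ is good. The diagonal is good, since its classes give
the morphisms $p_!(v)$. If $\eta>\beta$ and $Z_{<\eta}$ is good, then so is
$Z_{\leq\eta}$: take $U''$ as in Step 3, subtract a special class, and apply
(\ref{exact}).

Let $Z^k$ be the locus where $\rk(S+S')\leq k$. It equals $Z_{\leq(k,d)}$
for $d\gg0$, and $Z_{<(k,d)}=Z_{\leq(k,d-1)}$. So finitely many steps show
that $Z^{\rk\beta}$ is good. Let $k>\rk\beta$, and suppose that $Z^{k-1}$ is
good, by means of $U'$. The part of $Z$ above $U'$ is bounded. Hence for
$d\ll0$ the sets $Z_{\leq(k,d)}$ and $Z^{k-1}$ agree above $U'$, and
$Z_{\leq(k,d)}$ is good. Finitely many further steps show that $Z^k$ is
good. Finally, $Z=Z^{\rk\alpha}$.
\end{proof}

\subsection{Moving a constant sheaf to the other side}

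\begin{prop}
\label{exchange}
Let $\alpha=\beta+\gamma$.
\begin{enumerate}
\item If $N\in\cD(\Coh_\beta)$ and $P\prec N\circ L_\gamma$, then
$P\prec L_{\alpha-\nu}\circ N'$ for some $\nu\leq\beta(\omega)$ and some
simple $N'$ on $\Coh_\nu$. If $N=L^\chi_\beta$, one can take
$N'\in\cP^{\{\chi\}}$.
\item If $N\in\cD(\Coh_\gamma)$ and $P\prec L_\beta\circ N$, then
$P\prec N'\circ L_{\alpha-\nu}$ for some $\nu\leq\gamma(-\omega)$ and some
simple $N'$ on $\Coh_\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix a bounded open $U$ with $P|_U\neq0$. Choose $n$ such that all
subsheaves of class $\beta$ of members of $U$ lie in $\Coh_\beta^{>n}$. We
may replace $N$ by its extension by zero from $\Coh_\beta^{>n}$. Keeping
$\alpha$, $U$ and $n$ fixed, we prove the assertion for all $\beta$ and all
$N$ vanishing outside $\Coh_\beta^{>n}$. We use induction on $\beta$; the
classes with $\Coh^{>n}_\beta\neq\emptyset$ are well ordered.

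Over $\Coh_\beta^{>n}\times U$, with points $(S,E)$, consider the stacks
\[
\mathcal H=\{S\to E\},\qquad \mathcal H'=\{E\to S\omega\},
\]
with structure maps $h$ and $h'$. Represent $R\Hom(S,E)$ by a map of vector
bundles $d:C^0\to C^1$. Then $\mathcal H=\ker d$, and $\mathcal H'=\ker d^*$
by Serre duality. Take the direct image with compact supports of the
constant sheaf on
\[
\{(y,\zeta)\in C^0\oplus(C^1)^*\mid \mathrm{Re}\,\zeta(dy)\geq0\},
\]
projecting first to one summand and then to the base. A closed half-space
has no compactly supported cohomology. So the two choices of summand show
that $h_!\C$ and $h'_!\C$ agree up to shift. Pull $N$ back to $\mathcal H$
or to $\mathcal H'$, and push it forward to $U$ with compact supports. By
the projection formula, we get the same complex $\Theta$, up to shift.

Stratify $\mathcal H$ by the class $\beta'\leq\beta$ of the image. This
filters $\Theta$ by finitely many shifted complexes
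$N_{\beta'}\circ L_{\alpha-\beta'}$. Here $N_{\beta'}$ is the $!$-direct
image of $\Res_{\beta-\beta',\beta'}N$ to the second factor. It vanishes
outside $\Coh^{>n}_{\beta'}$, and $N_\beta=N$. Hence either
$P\prec N_{\beta'}\circ L_{\alpha-\beta'}$ for some $\beta'<\beta$, and
induction applies, or $P|_U\prec\Theta$.

Stratify $\mathcal H'$ by the class $\nu\leq\beta(\omega)$ of the image.
This filters $\Theta$ by finitely many shifted complexes
$L_{\alpha-\nu}\circ N'_\nu$. Here $N'_\nu$ is the $!$-direct image of
$\Res_{\nu(-\omega),\,\beta-\nu(-\omega)}N$ to the first factor, transported
by $\otimes\,\omega$. This proves the first assertion.

If all constituents of $N$ lie in $\cP^{\{\chi\}}$, then so do those of
$N_{\beta'}$ and $N'_\nu$, by Lemma~\ref{mackey}. By Lemma~\ref{truncation},
this applies to the truncation of $L^\chi_\beta$. The second assertion
follows.

(2) Choose $n$ with $U\subset\Coh^{>n}_\alpha$, so that all quotients of
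members of $U$ have $\mu_{\min}>n$. Argue in the same way, by induction on
$\gamma$, with the stacks $\{E\to Q\}$ and $\{Q\omega^{-1}\to E\}$ over
$U\times\Coh_\gamma^{>n}$. The first gives pieces
$L_{\alpha-\gamma'}\circ N_{\gamma'}$ with $\gamma'\leq\gamma$ and
$N_\gamma=N$ on $\Coh_\gamma^{>n}$. The second gives pieces
$N'_\nu\circ L_{\alpha-\nu}$ with $\nu\leq\gamma(-\omega)$.
\end{proof}

\section{Classification of simple sheaves}

\subsection{The largest constant factor}
For a simple sheaf $P$, put
\[
\eps(P)=\max\{\beta\geq0\mid P\prec\F_\beta K\text{ for some simple }K\}.
\]
The maximum exists, since each such $\beta$ is the class of a subsheaf of a
fixed $E$ in the support of $P$. We call $P$ \emph{reduced} if $\eps(P)=0$.

\begin{prop}
\label{derivative}
Let $\beta=\eps(P)$.
\begin{enumerate}
\item There is a unique simple $K$ with $P\prec\F_\beta K$. We denote it by
$\partial P$.
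\item $P$ occurs in $\F_\beta\partial P$ exactly once, in perverse degree
$0$. All other constituents have $\eps>\beta$.
\item $\eps(\partial P)\leq\beta(\omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a bounded open with $P|_U\neq0$. Consider the quotient of the
category of perverse sheaves on $U$ by the Serre subcategory generated by
the simple sheaves with $\eps>\beta$. Let $\Phi^i$ be ${}^pH^i$ followed by
the quotient functor. It kills every $\F_\eta N$ with $\eta>\beta$.

Suppose that $P$ occurs in degree $i$ in $\F_\beta K$ and in degree $i'$ in
$\F_\beta K'$, where $K,K'$ are simple and $i\geq i'$. Take $U^+$ as in
Proposition~\ref{factor}, for $K$ and $K'[i'-i]$. By (D), there is a
morphism
\[
u:\F_\beta K\to P[-i]\to\F_\beta K'[i'-i]
\]
on $U^+$ with $\Phi^i(u)\neq0$. Hence the corresponding morphism
$v:q^*K\to q^*K'[i'-i]$ is nonzero. The map $q$ from $p^{-1}U$ to its image
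is smooth with connected fibres. So $q^*[\dim q]$ is fully faithful on
perverse sheaves on that image, and preserves simplicity. It follows that
$i=i'$ and $K\cong K'$. This proves (1). It also shows that $P$ occurs in
only one degree, which is $0$ by the Lefschetz symmetry in (D).

The same holds for every constituent of $\F_\beta K$ with $\eps=\beta$. By
Proposition~\ref{factor}, every endomorphism of $\F_\beta K|_{U^+}$ acts on
$\Phi^0(\F_\beta K)$ as a scalar. Applying this to a projector onto one copy
of $P$, we get $\Phi^0(\F_\beta K)\cong P$. As $U$ can be arbitrarily large,
(2) follows.

Let $\delta=\eps(\partial P)$. Then $P\prec A\circ\partial^2P$ for some
$A\prec L_\beta\circ L_\delta$. By Proposition~\ref{exchange}(1),
\[
\beta=\eps(P)\geq\eps(A)\geq\beta+\delta-\beta(\omega),
\]
which is (3).
\end{proof}

\subsection{Strings and cores}
Put $\beta_i=\eps(\partial^{i-1}P)$. Then
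$P\prec\F_{\beta_1}\cdots\F_{\beta_k}\partial^kP$ for all $k$. The sums
$\beta_1+\dots+\beta_k$ are therefore classes of subsheaves of one fixed
sheaf, and they cannot increase forever. Let $s$ be the least integer for
which $\partial^sP$ is reduced. We call
\[
\tau(P)=(\beta_1,\dots,\beta_s)\quad\text{and}\quad c(P)=\partial^sP
\]
the \emph{string} and the \emph{core} of $P$. By
Proposition~\ref{derivative}, the string is a Jordan type, and the string
and the core together determine $P$.

\begin{lem}
\label{Ptau}
Let $\tau\in\cJ$. Exactly one constituent $P_\tau$ of $L_\tau$ has
$\Lambda(\tau)$ in its singular support. It occurs once, in degree $0$, and
has string $\tau$ and core $L_0$. Moreover,
\begin{equation}
\label{cc}
\CC(P_\tau)=[\overline{\Lambda(\tau)}]+
\sum_{\sigma\vartriangleright\tau}m_{\tau\sigma}[\overline{\Lambda(\sigma)}],
\qquad m_{\tau\sigma}\in\Z_{\geq0}.
\end{equation}
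\end{lem}

\begin{proof}
We use induction on the length of $\tau$. By Lemma~\ref{ss}(3), some
$P\prec L_\tau$ has $\Lambda(\tau)\subset\Ss(P)$. Let $P$ be any such
constituent. Lemma~\ref{ss}(2) gives $\eps(P)=\beta_1$, so
$\partial P\prec L_{\bar\tau}$. Lemmas~\ref{ss}(1) and~\ref{cone}(2) give
$\Lambda(\bar\tau)\subset\Ss(\partial P)$. Hence $\partial P=P_{\bar\tau}$.
Proposition~\ref{derivative} now gives everything except (\ref{cc}). That
formula follows from Lemma~\ref{ss}(2) and (3), because no other constituent
of $L_\tau$ contributes to the coefficient of $\overline{\Lambda(\tau)}$.
\end{proof}

\begin{thm}
\label{strings}
The map $P\mapsto(\tau(P),c(P))$ is a bijection from the set of all simple
sheaves on $\Coh$ onto $\cJ\times\{\text{reduced simple sheaves}\}$. For
every $P$ we have $P_{\tau(P)}\boxtimes c(P)\prec\Res P$.
\end{thm}

\begin{proof}
We have seen that the map is injective. Let
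$\tau=(\beta_1,\dots,\beta_s)\in\cJ$, and let $K$ be reduced. It suffices to
find $P$ with string $\tau$ and core $K$ such that
$P_\tau\boxtimes K\prec\Res P$.

We begin with a remark. Let $\mathsf G',\mathsf G''$ be composites of
functors $\F_\gamma$, and suppose that
$A\boxtimes B\prec(\mathsf G'\boxtimes\mathsf G'')C$. Then
$A\prec\mathsf G'C'$ and $B\prec\mathsf G''C''$ for some $C',C''$. Indeed,
we may take $C$ simple. By (D), $A\boxtimes B$ is then a shifted summand on
bounded opens. We restrict one factor to a point where $B$, respectively
$A$, has nonzero stalk, and use base change.

By Lemma~\ref{mackey}, $\Res(\F_{\gamma_1}\cdots\F_{\gamma_k}N)$ is filtered
by shifts of the complexes
\[
(\F_{\gamma'_1}\cdots\F_{\gamma'_k}\boxtimes
\F_{\gamma''_1}\cdots\F_{\gamma''_k})\Res N,\qquad
\gamma'_i+\gamma''_i=\gamma_i .
\]
Since $K$ is reduced, the remark shows that $P_\tau\boxtimes K$ can occur
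only in the piece with all $\gamma_i''=0$. This has two consequences.
\begin{enumerate}
\item[(a)] $P_\tau\boxtimes K\prec\Res(L_\tau\circ K)$, because that piece
is then $L_\tau\boxtimes K$.
\item[(b)] If $P_\tau\boxtimes K\prec\Res(\F_{\gamma_1}\cdots\F_{\gamma_k}N)$,
then $P_\tau\prec\F_{\gamma_1}\cdots\F_{\gamma_k}N'$ for some $N'$. Hence
$\gamma_1+\dots+\gamma_k\leq\tau_{\leq k}$, by Lemma~\ref{ss}(2).
\end{enumerate}

By (a), there is $P\prec L_\tau\circ K$ with $P_\tau\boxtimes K\prec\Res P$.
Put $\gamma_i=\eps(\partial^{i-1}P)$. By (b),
$\gamma_1+\dots+\gamma_k\leq\tau_{\leq k}$ for all $k$. Suppose that
$\gamma_i=\beta_i$ for $i<k$ and that
$\partial^{k-1}P\prec\F_{\beta_k}\cdots\F_{\beta_s}K$; this holds for $k=1$.
Then $\gamma_k\geq\beta_k$, so $\gamma_k=\beta_k$, and
Proposition~\ref{derivative}(1) gives
$\partial^kP\prec\F_{\beta_{k+1}}\cdots\F_{\beta_s}K$. After $s$ steps we
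find $\partial^sP=K$ and $\tau(P)=\tau$.
\end{proof}

\subsection{Classification of Eisenstein sheaves}

\begin{lem}
\label{disjoint}
If $1\notin\Sigma$, then $\cP^\Sigma\cap\cP^{\{1\}}=\{L_0\}$.
\end{lem}

\begin{proof}
Suppose that the intersection contains a sheaf $A$ on $\Coh_\alpha$ with
$\alpha>0$. Take $\alpha$ of least rank, and of least degree if that rank is
$0$.

Suppose first that $A\prec L^\chi_\beta\circ K$, with $K$ simple and
$0<\beta<\alpha$. Choose bounded opens $U$, $B$, $U^+$ with $A|_U\neq0$,
$B\supset\kappa(p^{-1}U)$ and $U^+\supset U\cup p(\kappa^{-1}B)$. On $U^+$,
a shift of $A$ is a summand of $L^\chi_\beta\circ K$. The adjoint of its
inclusion is a morphism from $p^*A$ to a shift of
$\kappa^!(L^\chi_\beta\boxtimes K)$. It is nonzero on $p^{-1}U$, hence on
$\kappa^{-1}B$. So $\Res_{\beta,\alpha-\beta}A\neq0$. By Lemma~\ref{mackey},
the intersection then contains sheaves of both classes $\beta$ and
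$\alpha-\beta$. This contradicts the choice of $\alpha$.

So every word containing $A$ has one letter, and $A=L_\alpha=L^\chi_\alpha$
for some $\chi\in\Sigma$. Pull back along the map $X\to\Coh_\alpha$,
$x\mapsto E\oplus\mathcal O_x$, where $[E]=\alpha-(0,1)$. This gives
$\chi=1$, a contradiction.
\end{proof}

Let $\chi_1,\dots,\chi_m$ be distinct rank one local systems. For
$\tau_1,\dots,\tau_m\in\cJ$, we define simple sheaves $P_{m+1}=L_0$,
$P_m,\dots,P_1$ by the rule
\[
\mathsf T_{\chi_i}^{-1}P_i\ \text{ has string }\tau_i\text{ and core }\
\mathsf T_{\chi_i}^{-1}P_{i+1}.
\]
We write $P(\tau_1,\dots,\tau_m)=P_1$.

\begin{thm}
\label{twisted}
The sheaf $P(\tau_1,\dots,\tau_m)$ is well defined, and it is a constituent
of $\mathsf T_{\chi_1}L_{\tau_1}\circ\dots\circ\mathsf T_{\chi_m}L_{\tau_m}$.
The resulting map
\[
\cJ^m\longrightarrow\cP^{\{\chi_1,\dots,\chi_m\}}
\]
is a bijection.
\end{thm}

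\begin{proof}
We use induction on $m$. After twisting, we may assume $\chi_1=1$. Put
$\Sigma=\{\chi_2,\dots,\chi_m\}$. By Theorem~\ref{strings}, it suffices to
prove two claims.
\begin{enumerate}
\item[(a)] Every $K\in\cP^\Sigma$ is reduced.
\item[(b)] $P\in\cP^{\Sigma\cup\{1\}}$ if and only if $c(P)\in\cP^\Sigma$.
\end{enumerate}

Let $K\in\cP^\Sigma$. Theorem~\ref{strings} and Lemma~\ref{mackey} give
$P_{\tau(K)}\in\cP^\Sigma$. By Lemma~\ref{disjoint}, $\tau(K)$ is empty.
This is (a).

The ``if'' part of (b) holds because $P\prec L_{\tau(P)}\circ c(P)$.
Conversely, let $P\in\cP^{\Sigma\cup\{1\}}$. Theorem~\ref{strings} and
Lemma~\ref{mackey} give $c(P)\in\cP^{\Sigma\cup\{1\}}$. Choose a word
containing $c(P)$ with as few untwisted letters as possible, and suppose
that it has one. By Proposition~\ref{exchange}(1), we may replace a subword
$L^\chi_\beta\circ L_\gamma$ by some $L_{\gamma'}$, $\gamma'\geq0$, followed
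by a word in $\chi$, and still have $c(P)$ as a constituent. In this way we
move the leftmost untwisted letter to the front. There it must be $L_0$,
since $c(P)$ is reduced. This contradicts the choice of the word. Hence
$c(P)\in\cP^\Sigma$.
\end{proof}

\section{The characteristic cycle map}
\label{cycles}

\subsection{}
For a bounded open $U\subset\Coh_\alpha$, let $\mathcal K(U)$ be the free
abelian group on the spherical Eisenstein sheaves that are nonzero on $U$.
The completed Grothendieck group is
$\widehat{\mathcal K}_\alpha=\varprojlim_U\mathcal K(U)$. Characteristic
cycles define a homomorphism
\[
\CC:\widehat{\mathcal K}_\alpha\longrightarrow
H^{\mathrm{BM}}_{\mathrm{top}}(\Lambda_\alpha,\Z)
=\prod_{|\tau|=\alpha}\Z\,[\overline{\Lambda(\tau)}].
\]

\begin{thm}
\label{main}
Let $X$ have any genus, and let $\alpha\geq0$.
\begin{enumerate}
\item The spherical Eisenstein sheaves on $\Coh_\alpha$ are the $P_\tau$
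with $|\tau|=\alpha$. They are pairwise distinct, and their characteristic
cycles have the unitriangular form (\ref{cc}).
\item On each bounded open, $L_\tau$ is the direct sum of $P_\tau$ and of
shifts of sheaves $P_\sigma$ with $\sigma\vartriangleright\tau$.
\item The map $\CC$ is an isomorphism.
\item $P_\tau$ is nonzero on the stack of vector bundles if and only if
$\Lambda(\tau)$ contains a Higgs bundle.
\end{enumerate}
\end{thm}

Part (4) says that the bijection restricts to one for the stack
$\mathrm{Bun}_n$ and its nilpotent cone. We also get the analogue for curves
of the generation theorems of \cite{LL,Bo1}. Let $v$ act on split
Grothendieck groups by the shift.

\begin{cor}
\label{generation}
Only finitely many spherical Eisenstein sheaves are nonzero on a given
bounded open. On that open, the class of each is a finite
$\Z[v,v^{-1}]$-linear combination of the classes of the $L_\tau$.
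\end{cor}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{generation}}
Part (1) is Theorem~\ref{twisted} for $m=1$, together with
Lemma~\ref{Ptau}. If $P_\sigma\prec L_\tau$, then
$\sigma\trianglerighteq\tau$ by Lemma~\ref{ss}(2). With (D) and
Lemma~\ref{Ptau}, this gives (2).

Unitriangularity alone does not give (3), because $\trianglelefteq$ has
infinite descending chains. We need control of the support of $P_\tau$.

\begin{lem}
\label{support}
Suppose that the points having a deep subsheaf of class $\nu$ are dense in
$\Lambda(\tau)$. Then $P_\tau\prec N\circ N'$ for simple sheaves $N,N'$ with
$N$ on $\Coh_\nu$. In particular, every sheaf in the support of $P_\tau$ has
a subsheaf of class $\nu$.
\end{lem}

\begin{proof}
We use induction on the length of $\tau$, the empty case being trivial. Put
$\beta=\beta_1$. Since $\Lambda(\tau)$ is irreducible, one of the two
alternatives of Lemma~\ref{dichotomy} holds on a dense subset. Its image is
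dense in $\Lambda(\bar\tau)$, by Lemma~\ref{cone}(2).

Suppose that the alternative is $\ker\theta\subset E'$. Then $E'/\ker\theta$
is deep in $E/\ker\theta$. By induction, $P_{\bar\tau}\prec N\circ N'$ with
$N$ on $\Coh_{\nu-\beta}$. Hence $P_\tau\prec(L_\beta\circ N)\circ N'$, and
we are done.

Suppose that it is $E'\omega\subset\im\theta$. Then $E'\omega$ is deep in
$\im\theta\cong E/\ker\theta$, since the quotient embeds in $E''\omega$. By
induction, $P_{\bar\tau}\prec N\circ N'$ with $N$ on $\Coh_{\nu(\omega)}$.
Hence $P_\tau\prec A\circ N'$ for some $A\prec L_\beta\circ N$. By
Proposition~\ref{exchange}(2),
\[
A\prec N''\circ L_{\beta+\nu(\omega)-\nu''}
\]
for some $\nu''\leq\nu$ and some simple $N''$ on $\Coh_{\nu''}$. Applying
Proposition~\ref{exchange}(1) to this product, we get
\[
\beta=\eps(P_\tau)\geq\eps(A)\geq\beta+\nu(\omega)-\nu''(\omega).
\]
So $\nu''=\nu$, and
$P_\tau\prec N''\circ(L_{\beta+\nu(\omega)-\nu}\circ N')$.
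\end{proof}

Write $\alpha=(r,d)$, and let $c>g+1$ be an integer. If $r=0$, put
$U_c=\Coh_\alpha$. If $r>0$, put
\[
\varphi(k)=c+ck(r-k)+kd/r,
\]
and let $U_c$ consist of the sheaves all of whose subsheaves $E'$ satisfy
$\deg E'\leq\varphi(\rk E')$. The $U_c$ are bounded opens, and they exhaust
$\Coh_\alpha$. Let $\cJ_c$ be the finite set of types $\tau$ for which
$\Lambda(\tau)$ has a point above $U_c$. We claim that
\begin{equation}
\label{match}
P_\tau|_{U_c}\neq0\quad\Longleftrightarrow\quad\tau\in\cJ_c .
\end{equation}

The implication from right to left holds because
$\Lambda(\tau)\subset\Ss(P_\tau)$. For the other one, let $E\notin U_c$.
Choose $E'\subset E$ maximizing $\deg E'-\varphi(\rk E')$, and put
$k=\rk E'$. The maximum is positive, so $k<r$. By maximality, $E/E'$ is
torsion free. Maximality and the concavity of $\varphi$ give
\[
\mu_{\max}(E/E')\leq\varphi(k+1)-\varphi(k),\qquad
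\mu_{\min}(E')\geq\varphi(k)-\varphi(k-1).
\]
The right-hand sides differ by $2c$, so $E'$ is deep.

Now let $\tau\notin\cJ_c$. Every point of $\Lambda(\tau)$ has a deep
subsheaf whose class $\nu$ satisfies $\deg\nu>\varphi(\rk\nu)$. On a bounded
open of $\Lambda(\tau)$ only finitely many such $\nu$ occur, so one of them
occurs on a dense subset. By Lemma~\ref{support}, the support of $P_\tau$
misses $U_c$. This proves (\ref{match}).

By (\ref{match}), both $\mathcal K(U_c)$ and the group of top-dimensional
cycles on the part of $\Lambda_\alpha$ above $U_c$ have bases indexed by
$\cJ_c$. By (\ref{cc}), the map $\CC$ between them has a finite
unitriangular matrix, so it is invertible over $\Z$. The inverse limit over
$c$ gives (3). Likewise, by (2), the matrix expressing the $L_\tau|_{U_c}$,
$\tau\in\cJ_c$, in the $P_\sigma|_{U_c}$ is finite and unitriangular over
$\Z[v,v^{-1}]$. This gives Corollary~\ref{generation}.

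Finally, the torsion subsheaf of any sheaf is deep. Suppose that
$\Lambda(\tau)$ contains no Higgs bundle. Then one nonzero class of torsion
subsheaves occurs on a dense subset, and Lemma~\ref{support} shows that
$P_\tau$ vanishes on vector bundles. The converse follows from
$\Lambda(\tau)\subset\Ss(P_\tau)$. This proves (4). \qed

\section{Comments}

{\bf 1.}
In rank two, Theorem~\ref{main} gives the following list. On the stack of
bundles of degree $d$, the spherical Eisenstein sheaves are the constant
sheaf and one sheaf $P_{a}$ for each integer $a$ with $d-2a\leq2g-2$. For
such $a$, the complex $L_{(1,a)}\circ L_{(1,d-a)}$ contains $P_a$ once. Its
other constituents on this stack are constant or of the form $P_{a'}$ with
$a'>a$.

{\bf 2.}
We have not computed the integers $m_{\tau\sigma}$, or the graded
multiplicity of $P_\sigma$ in $L_\tau$. Since the labels depend only on $g$,
it is natural to ask whether these numbers also do. This would be an
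analogue of the independence theorem of \cite{LL}.

{\bf 3.}
For $g=1$, every simple sheaf with nilpotent singular support is an
Eisenstein sheaf \cite{He1}, so Theorem~\ref{twisted} lists all of them. For
$g\geq2$ there are others, attached to irreducible local systems of higher
rank. Theorem~\ref{strings} applies to them as well, but we do not classify
their cores.

\end{document}
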